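\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\def\FQSym{{\bf FQSym}}
\def\NCSF{{\bf Sym}}
\def\MR{{\rm MR}}
\def\Std{{\rm Std}}
\def\cstd{{\bf Std}}
\def\sort{\operatorname{sort}}
\def\SG{{\mathfrak S}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\bI{{\bf I}}
\def\bJ{{\bf J}}
\def\bK{{\bf K}}
\def\bi{{\bf i}}
\def\bj{{\bf j}}
\def\bn{{\bf n}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Descent algebras by stable sorting]
{Descent algebras of arbitrary level\\ by stable sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

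\begin{document}

\begin{abstract}
By a theorem of Novelli and Thibon, the noncommutative symmetric functions of
level $l$ and degree $n$ form a subalgebra of the group algebra of a wreath
product $C\wr\SG_n$. We derive this from the fact that two consecutive stable
sorts amount to one lexicographic sort. The proof needs no Hopf algebra, no
double cosets and no duality, and holds over $\Z$ for any semigroup of colors.
As applications, we obtain the multiplication table, the splitting formula and
the Mantaci-Reutenauer algebra.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Solomon's descent algebra \cite{Sol} of the symmetric group $\SG_n$ is the
component of degree $n$ of the algebra $\NCSF$ of noncommutative symmetric
functions \cite{NCSF1}, which lies in the Hopf algebra $\FQSym$ of permutations
\cite{MalR,NCSF6}. Given a set $C$ of $l$ colors, Novelli and Thibon \cite{NT1}
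have constructed colored versions $\NCSF^{(l)}\subset\FQSym^{(l)}$ of these
algebras. The Hopf structure of $\FQSym^{(l)}$ is obtained as in the case $l=1$,
the colors being carried along. Their central result
\cite[Theorem~3.2]{NT1} is the one in which the colors interact: when $C$ is a
group, $\NCSF^{(l)}_n$ is a subalgebra of $\C[C\wr\SG_n]$.

There are several approaches to this theorem. The one indicated in \cite{NT1} is
to extend Patras' descent algebras of graded bialgebras \cite{Pat} to the
multigraded case. Baumann and Hohlweg \cite{BH} first prove a splitting formula
relating the two products and the coproduct, by means of double cosets of Young
subgroups, and deduce the theorem from it. In \cite{NT2}, the internal product is
defined by duality, from a product of colored alphabets, and has then to be
identified with the law of the wreath product. The most elementary argument we
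know of is due to Hsiao \cite{Hs}. Following Bidigare \cite{Bid} and Brown
\cite{Br}, he builds a semigroup of ordered set partitions with colored blocks,
and lets the invariants of its algebra act on a left ideal identified with the
group algebra. This yields the Mantaci-Reutenauer algebra \cite{ManR}, which is
only a part of $\NCSF^{(l)}_n$: for $l=2$, the dimensions are $2,6,18,\ldots$
instead of $2,7,24,\ldots$

Our aim is to obtain the whole theorem from one identity on words. Think of a
colored word as an instruction for dealing a deck of colored cards: its $i$th
letter tells on which pile the $i$th card goes, and by what its color is
multiplied. Collecting the piles, we get an element of $C\wr\SG_n$. The basis
elements of $\NCSF^{(l)}_n$ arise by summing over all rearrangements of an
instruction. Now, two deals in a row amount to one deal with piles labelled by
pairs, provided that the second instruction follows the cards when they move. In
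a sum over all rearrangements, this proviso makes no difference, and the theorem
follows.

The identity in question is, without colors, the principle of radix sorting
\cite[5.2.5]{Kn}. Lexicographic pairs occur in Gessel's construction of the
descent algebra \cite{Ge}, in the composition of riffle shuffles \cite{BD}, in
the internal products of \cite{NT3,NT2}, and, in the guise of the product of
ordered set partitions, in \cite{Bid,Br,Hs}, which are the closest to our
argument. For $l=1$, what follows is a rewording of these ideas. Our contribution
is to observe that if colors are attached to letters rather than to blocks, the
permutation which twists the colors in the wreath product is the same as the one
which twists the second key in a radix sort. A single change of summation
variable then removes both.

We shall prove the identity in Section~\ref{sec:sort} and the theorem in
Section~\ref{sec:sym}; the proof consists of Lemmas~\ref{lem:radix}
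and~\ref{lem:S} and of the few lines following Theorem~\ref{thm:main}. In
Section~\ref{sec:hopf}, we include the usual verification of the Hopf structure
and derive the splitting formula, which thus comes after the theorem instead of
before it. Finally, we recover the Mantaci-Reutenauer algebra. No result of the
works cited above is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sorting colored words}
\label{sec:sort}

\subsection{Colored words and wreath products}

We work over $\Z$; the statements over $\C$ follow by extension of scalars.
Permutations act on the places of a word by
$w\sigma=w_{\sigma(1)}\cdots w_{\sigma(n)}$, so that
$(w\sigma)\tau=w(\sigma\tau)$.

Let $B$ be any totally ordered set. A \emph{colored word} over $B$ is a word $w$
with letters in $B\times C$. We write $w=(v,u)$, where $v\in B^n$ is the word of
\emph{keys} and $u\in C^n$ the word of \emph{colors}. The set of \emph{colored
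permutations} of size $n$ is $H_n=\SG_n\times C^n$.

Whenever colors are multiplied, $C$ is assumed to be a semigroup, not necessarily
commutative. Then $H_n$ is the wreath product $C\wr\SG_n$, with the law
\begin{equation}
\label{eq:wreath}
(\sigma,u)\circ(\tau,u')=(\sigma\tau,\ (u\tau)\odot u'),
\end{equation}
where $\odot$ is the letterwise product.

\subsection{Stable sorting}

For $v\in B^n$, let $\pi_v\in\SG_n$ be the list of the places $i=1,\ldots,n$ by
increasing values of the pair $(v_i,i)$. Tuples are always compared
lexicographically. The inverse of $\pi_v$ is the usual \emph{standardization}
$\Std(v)$.

\begin{definition}
For a colored word $w=(v,u)$ of length $n$, we set
\begin{equation}
\sort(w):=(\pi_v,\ u\pi_v)\in H_n.
\end{equation}
If $w'=(v',u')$ is a colored word of the same length over $B'$, we denote by
$w\diamond w'$ the colored word over $B'\times B$ whose $i$th letter has key
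$(v'_i,v_i)$ and color $u_iu'_i$.
\end{definition}

Both operations are extended to linear combinations of words.

\begin{lemma}
\label{lem:radix}
With these notations,
\begin{equation}
\label{eq:radix}
\sort(w)\circ\sort(w'\pi_v)=\sort(w\diamond w').
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\pi_v$ and $\tau=\pi_{v'\sigma}$. By \eqref{eq:wreath}, the left-hand
side is
\begin{equation*}
(\sigma,u\sigma)\circ(\tau,u'\sigma\tau)=(\sigma\tau,\ (u\odot u')\sigma\tau).
\end{equation*}
Since $\tau$ lists the integers $k$ by increasing $(v'_{\sigma(k)},k)$, the
permutation $\sigma\tau$ lists the places $i=\sigma(k)$ by increasing
$(v'_i,\sigma^{-1}(i))$. By definition of $\sigma$, this is the same as by
increasing $(v'_i,v_i,i)$. Thus $\sigma\tau$ sorts the keys of $w\diamond w'$.
\end{proof}

For example, take $C=\Z/3\Z$, keys $a<b$, $w=(babaa,01220)$ and
$w'=(aabba,11022)$. Then $\pi_v=24513$, $w'\pi_v=(abaab,12210)$, and the
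left-hand side of \eqref{eq:radix} is
\begin{equation}
(24513,12002)\circ(13425,12120)=(25143,22112).
\end{equation}
The same element is obtained by sorting $w\diamond w'$, which has keys
$ab,aa,bb,ba,aa$ and colors $12212$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descent algebras of level $l$}
\label{sec:sym}

\subsection{Complete functions}

Let us recall the definitions of \cite{NT1}. Put $\cstd(v,u)=(\Std(v),u)$. For
$h\in H_n$, let $\G_h$ be the formal sum of the colored words $w$ over
$\{1,2,\ldots\}$ such that $\cstd(w)=h$. These are sums over disjoint nonempty
sets of words, hence are linearly independent. Their span is $\FQSym^{(l)}$, and
we identify its component of degree $n$ with $\Z[H_n]$ by $\G_h\mapsto h$.
Juxtaposition will denote the product given by concatenation of words, and
$\circ$ the product of $\Z[H_n]$.

The \emph{content} of a word of colors is the vector of $\N^C$ counting the
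occurrences of each color. For $\bn\in\N^C$ with sum of entries $|\bn|=n$, the
\emph{complete function} $S_\bn$ is the sum of the $\G_{12\cdots n,\,u}$ with $u$
of content $\bn$. In other words, it is the sum of all colored words with
nondecreasing keys and with colors of content $\bn$. The algebra $\NCSF^{(l)}$ is
generated by the $S_\bn$. Thus, $\NCSF^{(l)}_n$ is spanned by the products
\begin{equation}
S^\bI=S_{\bi_1}\cdots S_{\bi_m},
\end{equation}
where $\bI=(\bI_{c,j})$ is a nonnegative integer matrix of total sum $n$, with
columns $\bi_1,\ldots,\bi_m\in\N^C$. Zero columns can be inserted or erased at
will, since $S_{\bf 0}=1$. A matrix without zero columns is a \emph{vector
composition}.

Cut $\{1,\ldots,n\}$ into consecutive intervals $E_1,\ldots,E_m$ of lengths
$|\bi_1|,\ldots,|\bi_m|$. A word of keys is nondecreasing on $E_j$ iff its
standardization is increasing on $E_j$. Therefore,
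\begin{equation}
\label{eq:SI}
S^\bI=\sum\G_{\sigma,d},
\end{equation}
the sum being over the $(\sigma,d)\in H_n$ such that, on each $E_j$, the
permutation $\sigma$ is increasing and the word $d$ has content $\bi_j$.

\begin{lemma}
\label{lem:S}
Choose keys $b_1<\cdots<b_m$ in any totally ordered set, and let $R_\bI$ be the
sum of all words in which each letter $(b_j,c)$ occurs $\bI_{c,j}$ times, and no
other letter occurs. Then $\sort(R_\bI)=S^\bI$.
\end{lemma}

\begin{proof}
Sorting such a word lists the places of $b_1$ in increasing order, together with
their colors, then those of $b_2$, and so on. This gives one of the pairs
$(\sigma,d)$ of \eqref{eq:SI}. Each of these pairs comes from exactly one word,
the one having the letter $(b_j,d_k)$ at place $\sigma(k)$ for $k\in E_j$.
\end{proof}

For example, with $C=\{0,1\}$ and $\bI=\mat{1&0\\1&1}$, sorting the six
rearrangements of the word $(a,0)(a,1)(b,1)$ gives
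\begin{equation}
S^\bI=\sum_{\sigma\in\{123,\,132,\,231\}}(\G_{\sigma,011}+\G_{\sigma,101}).
\end{equation}

\subsection{The descent algebra}

A linear combination $P$ of colored words of length $n$ is \emph{symmetric} if
$P\sigma=P$ for all $\sigma\in\SG_n$. This means that $P$ is a combination of
sums of rearrangement classes, that is, of elements $R_\bI$ for various choices
of $\bI$ and of the keys. By Lemma~\ref{lem:S}, $\NCSF^{(l)}_n$ is therefore
precisely the set of all $\sort(P)$ with $P$ symmetric.

\begin{theorem}
\label{thm:main}
Let $C$ be a semigroup, for instance a group. Under the identification
$\G_h\mapsto h$, $\NCSF^{(l)}_n$ is a subalgebra of $\Z[C\wr\SG_n]$. More
precisely, if $P$ and $P'$ are symmetric of degree $n$, so is $P\diamond P'$, and
\begin{equation}
\label{eq:main}
\sort(P)\circ\sort(P')=\sort(P\diamond P').
\end{equation}
\end{theorem}

\begin{proof}
As $\diamond$ acts letter by letter, we have
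$(P\diamond P')\sigma=P\sigma\diamond P'\sigma=P\diamond P'$. For any word
$w=(v,u)$, we have $P'=P'\pi_v$, so that by Lemma~\ref{lem:radix},
\begin{equation*}
\sort(w)\circ\sort(P')=\sort(w)\circ\sort(P'\pi_v)=\sort(w\diamond P').
\end{equation*}
Equation~\eqref{eq:main} follows by linearity in $w$.
\end{proof}

If $C$ has a neutral element $e$, the subalgebra contains the unit of
$\Z[C\wr\SG_n]$, which is the complete function $\G_{12\cdots n,\,e\cdots e}$.

\subsection{The multiplication table}

As in \cite{NT1}, the \emph{internal product} is $F*G:=G\circ F$ for $F$ and $G$
of the same degree, and is zero for different degrees. Its structure constants
can be read off \eqref{eq:main}.

Call \emph{array of type $(\bI,\bJ)$} a family of nonnegative integers
$N=(N_{j,c;k,d})$, where $j$ and $k$ index the columns of $\bI$ and $\bJ$ and
$c,d\in C$, such that
\begin{equation}
\sum_{k,d}N_{j,c;k,d}=\bI_{c,j},\qquad \sum_{j,c}N_{j,c;k,d}=\bJ_{d,k}.
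\end{equation}
We associate with it a matrix $\bK=\bK(N)$, whose columns are labelled by the
pairs $(j,k)$ in lexicographic order, and an integer $m(N)$:
\begin{equation}
\bK_{x,(j,k)}=\sum_{dc=x}N_{j,c;k,d}\quad(x\in C),\qquad
m(N)=\frac{\prod \bK_{x,(j,k)}!}{\prod N_{j,c;k,d}!}.
\end{equation}

\begin{proposition}
\label{prop:table}
Summing over all arrays of type $(\bI,\bJ)$, one has
\begin{equation}
\label{eq:table}
S^\bI*S^\bJ=\sum_N m(N)\,S^{\bK(N)}.
\end{equation}
\end{proposition}

\begin{proof}
If the degrees differ, there is no array. Otherwise, the left-hand side is
$\sort(R_\bJ\diamond R_\bI)$, where we take the keys $1,2,\ldots$ in both
factors. Given $w$ in $R_\bJ$ and $w'$ in $R_\bI$, let $N_{j,c;k,d}$ count the
places where $w'$ has the letter $(j,c)$ and $w$ the letter $(k,d)$. This is an
array of type $(\bI,\bJ)$, and $w\diamond w'$ is a word of $R_{\bK(N)}$. To
recover $(w,w')$ from $N$ and from a word of $R_{\bK(N)}$, one distributes the
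places of each letter $((j,k),x)$ among the factorizations $x=dc$, giving
$N_{j,c;k,d}$ places to each. This can be done in $m(N)$ ways. Hence
$R_\bJ\diamond R_\bI=\sum_N m(N)R_{\bK(N)}$, and Lemma~\ref{lem:S} applies.
\end{proof}

For $l=1$, all $m(N)$ are equal to $1$, and this is the rule of Garsia and Remmel
\cite{GR}.

\begin{example}
Let $C=\Z/2\Z$, $\bI=\mat{1&0\\1&1}$ and $\bJ=\mat{0&2\\1&0}$. The words of
$R_\bJ$ have letters $(1,1),(2,0),(2,0)$, and an array is determined by the letter
of $R_\bI$ facing $(1,1)$. The three choices $(2,1)$, $(1,1)$, $(1,0)$ give
\begin{equation}
S^\bI*S^\bJ=S^{\mat{1&1\\1&0}}+S^{\mat{1&1&0\\0&0&1}}+S^{\mat{0&0&0\\1&1&1}},
\end{equation}
in agreement with \cite[Example~3.4]{NT1}. Multiplicities appear in
\begin{equation}
S^{\mat{1\\1}}*S^{\mat{1\\1}}=2\,S^{\mat{2\\0}}+2\,S^{\mat{0\\2}}.
\end{equation}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
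\section{Hopf structure and splitting formula}
\label{sec:hopf}

The first two statements below are Theorems 2.2, 2.3, 2.5 and 3.1 of \cite{NT1}.
They have not been used so far. Their proofs are the standard ones
\cite{NCSF6,NT2,BH}, and are given so that the splitting formula rests on nothing
outside this note.

\subsection{The Hopf algebra $\FQSym^{(l)}$}

Regard $h=(\sigma,u)\in H_n$ as a colored word. Let $h_{\le k}$ and $h_{>k}$ be
the standardizations of its subwords formed by the \emph{places} $\le k$ and
$>k$. Define $h^{\le k}$ and $h^{>k}$ in the same way with the \emph{values} of
$\sigma$. Put $h^T=(\sigma^{-1},u\sigma^{-1})$, $\F_h=\G_{h^T}$, and
\begin{equation}
\label{eq:delta}
\Delta\G_h=\sum_{k=0}^n\G_{h^{\le k}}\otimes\G_{h^{>k}},\qquad
\langle\F_h,\G_{h'}\rangle=\delta_{h,h'}.
\end{equation}

\begin{theorem}
For $f\in H_p$ and $g\in H_q$,
\begin{equation}
\label{eq:prod}
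\G_f\G_g=\sum_{h\in H_{p+q};\ h_{\le p}=f,\ h_{>p}=g}\G_h.
\end{equation}
With the coproduct $\Delta$, $\FQSym^{(l)}$ is a graded Hopf algebra. It is
self-dual, since $\langle\Delta U,V\otimes W\rangle=\langle U,VW\rangle$.
\end{theorem}

\begin{proof}
If $\cstd(w)=h$, the subwords of $w$ and of $h$ at a given set of places have the
same standardization. Applied to prefixes and suffixes, this gives
\eqref{eq:prod}, over any totally ordered set of keys.

Take as keys two copies $B'<B''$ of $\{1,2,\ldots\}$, and send a colored word to
the tensor product of its subwords over $B'$ and over $B''$. This map is
multiplicative. A word having $k$ keys in $B'$ has standardization
$h=(\sigma,u)$ iff these keys occupy the places $\sigma^{-1}(\{1,\ldots,k\})$ and
the two subwords have standardizations $h^{\le k}$ and $h^{>k}$. So $\G_h$ is
sent to $\Delta\G_h$, and $\Delta$ is multiplicative.

The involution $h\mapsto h^T$ exchanges places and values, so that
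$(h^{\le k})^T=(h^T)_{\le k}$ and $(h^{>k})^T=(h^T)_{>k}$. Hence, for
$h\in H_{p+q}$, both $\langle\Delta\G_h,\G_f\otimes\G_g\rangle$ and
$\langle\G_h,\G_f\G_g\rangle$ are equal to $1$ if $(h^T)_{\le p}=f$ and
$(h^T)_{>p}=g$, and to $0$ otherwise. Thus $\Delta$ is adjoint to the product for
a pairing which is perfect in each degree, and is therefore coassociative. The
counit is the projection on degree $0$. The bialgebra being graded and connected,
its antipode is obtained by induction on the degree.
\end{proof}

\begin{note}
Any bijection of $C$ induces a Hopf automorphism. When $C$ is a group, the
theorem thus remains true with the other convention $\F_h=\G_{h^{-1}}$ of
\cite{NT1}.
\end{note}

\subsection{The Hopf subalgebra $\NCSF^{(l)}$}

\begin{proposition}
The $S^\bI$, for $\bI$ a vector composition, are linearly independent, so that
$\NCSF^{(l)}$ is free over the $S_\bn$, $\bn\neq{\bf 0}$. It is a cocommutative
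Hopf subalgebra of $\FQSym^{(l)}$, with
\begin{equation}
\label{eq:deltaS}
\Delta S_\bn=\sum_{\bi+\bj=\bn}S_\bi\otimes S_\bj.
\end{equation}
\end{proposition}

\begin{proof}
In a nontrivial homogeneous relation, pick a term $S^\bI$ with as many columns as
possible. Choose $(\sigma,d)$ in \eqref{eq:SI} such that $\sigma$ has a descent at
the end of each of $E_1,\ldots,E_{m-1}$, by giving the smallest values to $E_m$,
the next ones to $E_{m-1}$, and so on. Any term of the relation containing
$\G_{\sigma,d}$ has at most $m$ intervals and is cut at these $m-1$ descents. It
has then the same intervals as $\bI$, and $d$ forces it to be $S^\bI$. So
$\G_{\sigma,d}$ cannot cancel, a contradiction.

For $\sigma$ the identity, \eqref{eq:delta} cuts the word of colors in two in all
possible ways, whence \eqref{eq:deltaS}. Finally, a graded connected subbialgebra
is stable under the antipode.
\end{proof}

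\subsection{The splitting formula}

Write $\mu_r$ and $\Delta^{(r)}$ for the iterated product and coproduct with $r$
factors, and $*_r$ for the componentwise internal product of tensors.

\begin{proposition}[{\cite[Proposition~3.3]{NT1}}]
For $F_1,\ldots,F_r,G\in\NCSF^{(l)}$,
\begin{equation}
(F_1\cdots F_r)*G=\mu_r\left[(F_1\otimes\cdots\otimes F_r)*_r\Delta^{(r)}G\right].
\end{equation}
\end{proposition}

\begin{proof}
We may take $F_s=S^{\bI_s}$ and $G=S^\bJ$. Then $F_1\cdots F_r=S^\bI$, where $\bI$
is the juxtaposition of the matrices $\bI_s$. By \eqref{eq:deltaS}, the right-hand
side is
\begin{equation*}
\sum_{\bJ_1+\cdots+\bJ_r=\bJ}(S^{\bI_1}*S^{\bJ_1})\cdots(S^{\bI_r}*S^{\bJ_r}).
\end{equation*}
Cutting along the index $j$, an array $N$ of type $(\bI,\bJ)$ is the same thing as
a sequence of arrays $N_s$ of types $(\bI_s,\bJ_s)$ with
$\bJ_1+\cdots+\bJ_r=\bJ$. Moreover, $\bK(N)$ is the juxtaposition of the
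$\bK(N_s)$, and $m(N)=\prod_s m(N_s)$. The two sides therefore agree, by
\eqref{eq:table}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mantaci-Reutenauer subalgebra}

Say that $\bI$ is \emph{monochromatic} if each of its columns has at most one
nonzero entry, and let $\MR^{(l)}$ be the span of the corresponding $S^\bI$. By
\eqref{eq:SI}, such an $S^\bI$ is the sum of the colored permutations which, on
each interval $E_j$, are increasing and have a prescribed constant color. These
sums are the usual basis of the algebra of Mantaci and Reutenauer \cite{ManR},
denoted by $X_\alpha$ in \cite{Hs}.

\begin{proposition}
$\MR^{(l)}$ is a Hopf subalgebra of $\NCSF^{(l)}$, and $\MR^{(l)}_n$ is a
subalgebra of $\Z[C\wr\SG_n]$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:deltaS}. For the second one, observe
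that $\bI$ is monochromatic iff, in the words of $R_\bI$, equal keys carry equal
colors. If $w$ and $w'$ have this property, so does $w\diamond w'$. We conclude by
\eqref{eq:main} and Lemma~\ref{lem:S}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
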